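\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Well-posedness and invariant measure for quasilinear parabolic SPDE with arbitrary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $du=\operatorname{div}(b(u)\nabla u)\,dt+\sigma(x,u)\,dW$ is well posed and contractive in $L^1$ for every locally integrable $b\ge0$, on every bounded open set. The coefficient $\sigma$ is Lipschitz in $u$ and only measurable in $x$. No continuity, growth or non-degeneracy of $b$ is needed, so the porous medium, fast diffusion and Stefan equations are all included. If the primitive of $b$ is strictly increasing and grows at least linearly, there is exactly one invariant measure, whatever the size of the noise. For non-degenerate and for porous medium diffusions we obtain the optimal rates of convergence to it in $L^1$.
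\end{abstract}

\section{Introduction}

Let $\OO\subset\R^d$, $d\ge1$, be bounded and open. This paper deals with the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
du=\operatorname{div}\big(b(u)\nabla u\big)\,dt+\sigma(x,u)\,dW,\\[4pt]
u(0)=u_0\in L^1(\OO),\qquad \Phi(u)|_{\partial\OO}=0,
\end{array}\right.
\qquad \Phi(r):=\int_0^r b(\xi)\,d\xi .
\end{equation}
The model cases are $\Phi(r)=|r|^{m-1}r$, with $m>1$ (porous medium) or $0<m<1$ (fast diffusion), and the Stefan problem, where $b$ is discontinuous and vanishes on an interval.

Without noise, the $L^1$ theory needs no regularity of $b$; see for instance \cite{BC}. With noise, the monotone operator approach in $H^{-1}$ also allows general $\Phi$, but it requires the noise coefficient to be Lipschitz in $H^{-1}$, which in practice means affine in $u$ (see \cite{BDR}). Nonlinear coefficients have been treated by doubling of variables \cite{BVW,DHV,GH}. That method has to balance two errors, one governed by the regularity of $\sqrt b$ and one by the regularity of $\sigma$ in $x$.

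Following this route, Xie \cite{Xie} proved that \eqref{eq} is well posed in $L^1$ under the following assumptions. The domain is smooth. The coefficient $\sigma$ is Lipschitz in $(x,u)$ and vanishes on $\partial\OO$. The function $b$ is $C^1$, has polynomial growth, and is bounded below by a positive constant or by a power of $|r|$. Finally, $\sqrt b$ is locally $\gamma$-H\"older for some $\gamma>1/2$.

For nonlinearities of power type more is known. Dareiotis, Gerencs\'er and Gess \cite{DGG} on the torus, and Dareiotis, Gess and Tsatsoulis \cite{DGT} on smooth domains, treat odd, strictly increasing $\Phi$ of porous medium type for all $m>1$. They allow $\sigma$ to be H\"older of order larger than $1/2$ in $u$ and larger than $1/(m\wedge2)$ in $x$. Fehrman and Gess \cite{FG} treat nonnegative solutions on the torus for all $m>0$, including square-root noise, with $\Phi$ regular and non-degenerate away from the origin. For the Stefan problem with noise depending on $\Phi(u)$, martingale solutions are constructed in \cite{DKL}.

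We show that for noise which is Lipschitz in $u$, none of these structural conditions is needed. Existence, uniqueness, continuity of the paths and the $L^1$-contraction hold for every $0\le b\in L^1_{\rm loc}(\R)$, with no regularity of $\partial\OO$ and no regularity of $\sigma$ in $x$ (Theorem \ref{main}). We also prove that distributional solutions of finite energy are unique, with no entropy condition. When $b$ is measurable and lies between two positive constants, $\sigma$ may be just $1/2$-H\"older in $u$.

The uniqueness proof replaces $\|w^+\|_{L^1}$ by the value of a double obstacle problem,
\[
F(w,\delta)=\max\Big\{\int_\OO \Big(w\phi+\delta\,\phi(1-\phi)-\frac\lambda2|\nabla\phi|^2\Big)dx:\ \phi\in H^1_0(\OO),\ 0\le\phi\le1\Big\}.
\]
For the maximizer, $-\lambda\Delta\phi$ either vanishes or equals $w$ up to an error $\delta$. This gives a Kato inequality from the monotonicity of $\Phi$ alone. The weight $\delta$ controls the It\^o correction. We take for $\delta$ a random field, namely a small multiple of the local mean square distance between the two solutions. The local means are taken with the resolvent of the Laplacian, whose use in uniqueness proofs goes back to Brezis and Crandall \cite{BC}.

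For existence, the difficulty is the lack of compactness on intervals where $b$ vanishes. We show that oscillations cannot enter such an interval, by means of the locality of the Laplacian on level sets \cite{APR}. This is related to the deterministic fact that mushy regions do not grow \cite{GZ}.

Concerning invariant measures, \cite{Xie} obtains existence for non-degenerate $b$ under a smallness condition on the growth of $\sigma$, and uniqueness when moreover $b$ is bounded and the noise is additive. For $\Phi(r)=|r|^{m-1}r$, $m>1$, both are proved in \cite{DGT}, with the optimal rate in an $L^1$ norm weighted by the torsion function. We borrow this weight. It gives uniqueness for every strictly increasing $\Phi$, existence as soon as $\Phi$ also grows at least linearly, and optimal rates in the unweighted norm (Theorem \ref{erg}).

One natural question is left open. We do not know whether every $1/2$-H\"older coefficient is allowed when $b$ is degenerate or unbounded. In particular, the non-Lipschitz cases of \cite{DGG,DGT,FG} are not all contained in our theorem.

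{\em Organization of the paper:} Sections \ref{s2} and \ref{s3} contain the assumptions, the definitions and the statements. The comparison principle is proved in Section \ref{s4}. Solutions are constructed in Section \ref{s5} for bounded data and in Section \ref{s6} for integrable data. Section \ref{s7} treats the invariant measure. Two It\^o-type lemmas are proved in the appendix.

\section{Assumptions and notations}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\OO)$, and $(f,g)=\int_\OO fg\,dx$. We fix $T>0$ and a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, and we set
\[
Q=\Omega\times(0,T)\times\OO,\qquad \LL=L^1(\Omega\times\OO).
\]
A \emph{field} is a progressively measurable function $f(\omega,t,x)$ such that $f(t)\in\LL$ for every $t\in[0,T]$. The letter $c$ denotes positive constants that may change from line to line.

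\subsection{About the domain}

Let $\Delta$ be the Dirichlet Laplacian on $\OO$, and let $\alpha_1>0$ be the first eigenvalue of $-\Delta$. For $h>0$ put
\[
R_h=(I-h\Delta)^{-1},\qquad \Delta_h=\Delta R_h=h^{-1}(R_h-I).
\]
The following facts hold for any bounded open set (see \cite{Davies}). The operator $R_h$ has a symmetric kernel $r_h\ge0$, and $R_h1\le1$. It is a contraction on every $L^p(\OO)$, and $R_hf\to f$ in $L^p(\OO)$ as $h\to0$ if $p<\infty$. The space
\[
\cD=\{\psi\in H^1_0(\OO):\Delta\psi\in L^\infty(\OO)\}=R_hL^\infty(\OO)
\]
consists of bounded functions. It contains the torsion function $\tau\ge0$, defined by $-\Delta\tau=1$.

\subsection{About the stochastic term}

$W=(W_i)_{i\ge1}$ is a sequence of independent $(\mathcal F_t)$-Brownian motions. For an $\ell^2$-valued integrand $G$ we write $G\,dW=\sum_iG_i\,dW_i$. If $G\in L^2(Q;\ell^2)$, we use a jointly measurable version of $\int_0^tG(s,x)\,dW$ that is continuous in $t$.

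\begin{Hypothesis}\label{H1}
The map $\sigma:\OO\times\R\to\ell^2$ is Borel, and there is $L>0$ such that $|\sigma(x,0)|\le L$ and one of the following conditions holds for all $x,r,s$.
\begin{enumerate}
\item[(A)] $|\sigma(x,r)-\sigma(x,s)|\le L|r-s|$.
\item[(B)] $b\le L$, and $|\sigma(x,r)-\sigma(x,s)|^2\le L^2\big(|r-s|^2+|\Phi(r)-\Phi(s)|\big)$.
\end{enumerate}
\end{Hypothesis}

The coefficients of \cite{Xie} satisfy (A). If $0<b_0\le b\le L$, then (B) is the Yamada--Watanabe condition of order $1/2$. In both cases $|\sigma(x,r)|\le c(1+|r|)$. We usually omit the variable $x$.

\subsection{About the diffusion term}

\begin{Hypothesis}\label{H2}
The function $b$ is nonnegative and belongs to $L^1_{\rm loc}(\R)$.
\end{Hypothesis}

A \emph{flat} is a level set of $\Phi$ with nonempty interior. The flats are disjoint closed intervals, there are at most countably many, and $\sigma(x,\cdot)$ is $L$-Lipschitz on each of them. For $S\in C^2(\R)$ we set $\Phi_S(r)=\int_0^rS'\,d\Phi$ and
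\begin{gather*}
e(s,r)=(r-s)(\Phi(r)-\Phi(s)),\qquad B(s,r)=\int_s^r(\xi-s)\,d\Phi(\xi),\\
B_S(s,r)=\int_s^r\big(S'(\xi)-S'(s)\big)\,d\Phi(\xi).
\end{gather*}
With $j(r)=\int_0^r\Phi(\xi)\,d\xi\ge0$ we have
\begin{equation}\label{B}
\begin{gathered}
B(s,r)=j(s)-j(r)-\Phi(r)(s-r)\ge0,\\
B(s,r)+B(r,s)=e(s,r),\qquad |B_S|\le\|S''\|_\infty B.
\end{gathered}
\end{equation}
In particular, $B$ is convex in its first argument.

\section{The main result}\label{s3}

\subsection{Weak and renormalized solution}

\begin{Definition}[Weak solution]
A field $u$ with $u,\Phi(u)\in L^1(Q)$ and $\int_0^T\|u\|_1^2\,dt<\infty$ a.s.\ is a weak solution of \eqref{eq} if, for every $t\in[0,T]$ and $\psi\in\cD$, a.s.
\[
(u(t),\psi)=(u_0,\psi)+\int_0^t(\Phi(u),\Delta\psi)\,ds+\int_0^t(\sigma(u),\psi)\,dW .
\]
\end{Definition}

For data in $L^1$ we ask that truncations of $u$ solve the corresponding equations up to small remainders, in the spirit of \cite{BCW}. Let $f$ be a field, and let $\alpha\in L^1(Q)$ and $\beta\in L^2(Q;\ell^2)$ be progressively measurable. We write
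\[
df=\alpha\,dt+\beta\,dW+[\eps]
\]
if the remainder $K(t)=f(t)-f(0)-\int_0^t\alpha\,ds-\int_0^t\beta\,dW$ satisfies
\[
\sum_i\|K(t_{i+1})-K(t_i)\|_\LL\le\eps\quad\text{for every partition $(t_i)$ of $[0,T]$.}
\]
For $v\in L^1(Q)$ we write $df=\Delta v\,dt+\beta\,dW+[\eps]$ if
\[
dR_hf=\Delta_hv\,dt+R_h\beta\,dW+[\eps]\quad\text{for every }h>0 .
\]
Both relations pass to the limit when $f(t)$ converges in $\LL$ for every $t$, $\alpha$ or $v$ converges in $L^1(Q)$, $\beta$ converges in $L^2(Q;\ell^2)$ and $\eps$ converges. The first is preserved by $R_h$. A part of $\alpha$ may be moved into the remainder at the cost of its $L^1(Q)$ norm.

For $k\in\mathbb N$ let $T_k(r)=k\arctan(r/k)$. Then
\begin{equation}\label{Tk}
0<T_k'\le1,\qquad |T_k''|\le1/k,\qquad (1+|r|)\,|T_k''(r)|\le3T_k'(r).
\end{equation}
Hence $\theta_k(r):=(1+r^2)|T_k''(r)|$ is at most $3(1+|r|)$ and tends to $0$ pointwise.

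\begin{Definition}[Renormalized solution]
A field $u$ with $u,\Phi(u)\in L^1(Q)$ is a renormalized solution of \eqref{eq}, with initial datum $u(0)$, if there are numbers $\eps_k\to0$ such that
\begin{equation}\label{ren}
dT_k(u)=\Delta\Phi_{T_k}(u)\,dt+T_k'(u)\sigma(u)\,dW+[\eps_k],\qquad k\in\mathbb N .
\end{equation}
\end{Definition}

\begin{Remark}
This class contains the generalized kinetic solutions of \cite{Xie}, the boundary condition being understood as $\Phi_S(u)\in L^2(\Omega\times(0,T);H^1_0(\OO))$ for $S'\in C_c^\infty(\R)$. Indeed, let $\mathfrak m$ be the expected $\xi$-marginal of the kinetic measure. It is locally finite \cite[Section 6]{Xie}, and $\mathfrak m(2^l\le|\xi|\le2^{l+1})=o(2^l)$. Let $K_l$ be a standard cutoff at $|\xi|\sim2^l$. Testing the kinetic equation with $K_l(\xi)\arctan(\xi)\,\tau(x)$ and letting $l\to\infty$ gives $\Phi(u)\in L^1(Q)$, by Fatou's lemma. Testing it with $K_l(\xi)T_k'(\xi)\psi(x)$, $\psi\in\cD$, then gives \eqref{ren} with $\eps_k=\int|T_k''|\,d\mathfrak m+c\|\theta_k(u)\|_{L^1(Q)}\to0$. This remark is not used below.
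\end{Remark}

\subsection{Statement of the main result}

Given two solutions $u_1,u_2$, we always write $w=u_1-u_2$ and $z=\Phi(u_1)-\Phi(u_2)$.

\begin{thm}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}.
\begin{enumerate}
\item Any two renormalized solutions satisfy
\begin{equation}\label{contr}
\E\|w(t)^+\|_1\le\E\|w(0)^+\|_1,\qquad t\in[0,T].
\end{equation}
\item For every $u_0\in L^1(\OO)$ there is a unique renormalized solution $u$. It is a weak solution, it has a version with paths in $C([0,T];L^1(\OO))$, and
\begin{equation}\label{mom}
\E\sup_{t\le T}\|u(t)\|_1^p\le c_{T,p}\big(1+\|u_0\|_1^p\big),\qquad p\ge1 .
\end{equation}
If $\psi=1$, or if $\psi\in\cD$ and $\Delta\psi\le0$, then two such solutions satisfy
\begin{equation}\label{kato}
\E(|w(t)|,\psi)+\E\int_s^t(|z|,-\Delta\psi)\,dr\le\E(|w(s)|,\psi),\qquad 0\le s\le t\le T.
\end{equation}
\item Let $u_0\in L^2(\OO)$ and $2\le p<\infty$. Every weak solution with $u\in L^p(Q)$ and $\Phi(u)\in L^{p/(p-1)}(Q)$ coincides with the renormalized solution.
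\end{enumerate}
\end{thm}

For example, the porous medium equation has at most one weak solution in $L^{m+1}(Q)$ for each datum in $L^2(\OO)$.

Let $u^y$ be the solution starting from $y\in L^1(\OO)$, and let $P_t\varphi(y)=\E\varphi(u^y(t))$. We denote by $\mathcal W_1$ the Wasserstein distance associated with $\|\cdot\|_1$.

\begin{thm}\label{erg}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\Phi$ be strictly increasing. Then $P_t$ has at most one invariant measure on $L^1(\OO)$. If also $|r|\le c(1+|\Phi(r)|)$, then it has one, say $\nu$. This measure has a finite first moment, and $\mathcal W_1(P_t^*\delta_y,\nu)\to0$ for every $y\in L^1(\OO)$. Moreover, for $b_0>0$ and $m>1$,
\begin{align*}
b\ge b_0\quad&\Longrightarrow\quad \mathcal W_1(P_t^*\delta_y,\nu)\le c\,e^{-\alpha_1b_0t}(1+\|y\|_1),\\
b(r)\ge b_0|r|^{m-1}\quad&\Longrightarrow\quad \sup\nolimits_y\mathcal W_1(P_t^*\delta_y,\nu)\le c\,t^{-1/(m-1)} .
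\end{align*}
\end{thm}

Both rates are attained when $\sigma=0$, by the separable solutions of the heat and porous medium equations. Strict monotonicity cannot be dropped: if $\sigma=0$ and $b$ vanishes near $0$, every uniformly small function is stationary.

\section{Comparison principle and $L^1$-contraction}\label{s4}

We begin with two lemmas, which are proved in the appendix.

\begin{lem}[Chain rule]\label{chain}
Let $df^i=\alpha^i\,dt+\beta^i\,dW+[\eps_i]$ for $i\le n$, and let $\Gamma\in C^2(\R^n)$ have bounded first and second derivatives. Then It\^o's formula holds for $\Gamma(f)$, with remainder $[\sum_i\|\partial_i\Gamma\|_\infty\eps_i]$.
\end{lem}

For $\lambda>0$ and $a,\delta\in L^\infty(\OO)$ with $\inf\delta>0$, set
\begin{equation}\label{F}
F(a,\delta)=\max\Big\{(a,\phi)+(\delta,\phi(1-\phi))-\frac\lambda2\|\nabla\phi\|_2^2:\ \phi\in H^1_0(\OO),\ 0\le\phi\le1\Big\}.
\end{equation}

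\begin{lem}[Obstacle functional]\label{obst}
The maximizer $\phi$ in \eqref{F} belongs to $\cD$. With $D=\{|a+\lambda\Delta\phi|\le\delta\}$,
\begin{equation}\label{EL}
-\lambda\Delta\phi=\big(a+\delta(1-2\phi)\big)\one_D,\qquad \phi\in\{0,1\}\ \text{ a.e.\ outside }D.
\end{equation}
Suppose that $a$ and $\delta$ are bounded fields, $\delta\ge\delta_0>0$, and
\[
da=\alpha\,dt+\beta\,dW+[\eps],\qquad d\delta=\alpha'\,dt+\beta'\,dW+[\eps'] .
\]
Then $F(t)=F(a(t),\delta(t))$ satisfies, for every $t$,
\begin{equation}\label{itoF}
\E F(t)\le\E F(0)+\eps+\eps'+\E\int_0^t\!\!\int_\OO\Big(\alpha\phi+\alpha'\phi(1-\phi)+\one_D\frac{|\beta|^2+|\beta'|^2}{2\delta}\Big).
\end{equation}
\end{lem}

It is convenient to view $R_h$ as an expectation. Given a function $u$ on $\OO$ and a point $x$, let $U$ be an auxiliary random variable with law
\[
\int_\OO r_h(x,y)\,\delta_{u(y)}\,dy+\big(1-R_h1(x)\big)\,\delta_{0},
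\]
where the $\delta$'s in this formula are Dirac masses. Denote its expectation by $\av\cdot$. Thus $\av{f(U)}=R_h[f(u)](x)$ whenever $f(0)=0$. We put
\[
\hat u=\av U=R_hu,\qquad \cC_h(u)=\av{U\Phi(U)}-\av U\av{\Phi(U)} .
\]
If $U'$ is an independent copy of $U$, then $\cC_h(u)=\av{e(\hat u,U)}=\frac12\av{e(U,U')}\ge0$. For any function $v$ of $x$, the definitions give
\begin{equation}\label{comm}
\Delta_h\Phi_S(u)-S'(v)\,\Delta_h\Phi(u)=h^{-1}\big(\av{B_S(v,U)}-B_S(v,u)\big).
\end{equation}

In the next two statements $\Phi$ is any continuous nondecreasing function on an open interval $J\ni0$, with $\Phi(0)=0$, and the fields $u,u_1,u_2$ take values in $J$.

\begin{lem}\label{energy}
Let $du=\Delta\Phi(u)\,dt+G\,dW+[\eps]$. Assume that either
\begin{enumerate}
\item[(i)] $J$ is bounded, or
\item[(ii)] $\eps=0$, $u(0)\in L^2(\OO)$, $u\in L^p(Q)$ and $\Phi(u)\in L^{p/(p-1)}(Q)$ for some $2\le p<\infty$.
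\end{enumerate}
Then there is $M<\infty$ such that
\begin{equation}\label{cov}
\|\cC_h(u)\|_{L^1(Q)}\le Mh,\qquad h>0,
\end{equation}
and, for every $S\in C^2(\R)$ with $S'$ and $S''$ bounded,
\begin{equation}\label{Su}
dS(u)=\Delta\Phi_S(u)\,dt+S'(u)G\,dW+\big[\|S'\|_\infty\eps+M\|S''\|_\infty\big].
\end{equation}
\end{lem}

\begin{proof}
We apply It\^o's formula to $(R_hu,R_{h'}u)$, which is nonnegative whenever $u(t)\in L^2(\OO)$. In case (i) this is done by Lemma \ref{chain}. In case (ii) we apply the formula for the squared norm in the triple $L^p\subset L^2\subset L^{p/(p-1)}$ \cite[Theorem 4.2.5]{PR} to $(R_h\pm R_{h'})u$. The two drift terms coincide, because $R_{h'}\Delta_h=R_h\Delta_{h'}$. We obtain
\[
-\E\int_0^T(R_{h'}u,\Delta_h\Phi(u))\,dt\le M_0,
\]
with $M_0$ independent of $h$ and $h'$. The choices $h'\to0$ and $h'=h$ give
\begin{equation}\label{two}
\E\int_0^T(u-\hat u,\Phi(u))\,dt\le M_0h,\qquad \E\int_0^T\big(\hat u,\Phi(u)-R_h\Phi(u)\big)\,dt\le M_0h .
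\end{equation}
Since $u\Phi(u)\ge0$, we have $\int_\OO\cC_h(u)\le(u,\Phi(u))-(\hat u,R_h\Phi(u))$. Adding the two bounds in \eqref{two} proves \eqref{cov}.

By Lemma \ref{chain},
\[
dS(\hat u)=\Big(S'(\hat u)\Delta_h\Phi(u)+\tfrac12S''(\hat u)|R_hG|^2\Big)dt+S'(\hat u)R_hG\,dW+\big[\|S'\|_\infty\eps\big].
\]
By \eqref{comm} and \eqref{B}, the first term of the drift differs from $\Delta_h\Phi_S(u)$ by at most
\[
h^{-1}\|S''\|_\infty\big(\cC_h(u)+B(\hat u,u)\big).
\]
Jensen's inequality gives $\int j(\hat u)\le\int j(u)$, so that $\int B(\hat u,u)\le(u-\hat u,\Phi(u))$. By \eqref{cov} and \eqref{two}, after enlarging $M$,
\[
dS(\hat u)=\Delta_h\Phi_S(u)\,dt+S'(\hat u)R_hG\,dW+\big[\|S'\|_\infty\eps+M\|S''\|_\infty\big].
\]
We apply $R_{h'}$ and let $h\to0$. This proves \eqref{Su}.
\end{proof}

\begin{prop}[Comparison principle]\label{comp}
Let $J\subset(-N,N)$, and let
\[
du_i=\Delta\Phi(u_i)\,dt+G_i\,dW+[\eps_i],\qquad |G_i|\le N,\qquad i=1,2 .
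\]
Put $g=G_1-G_2$, and assume that either
\begin{enumerate}
\item[(A)] $|g|^2\le Nw^2$, or
\item[(B)] $\Phi$ is $N$-Lipschitz and $|g|^2\le N(w^2+|z|)$.
\end{enumerate}
Then $\E\|w(t)^+\|_1\le\E\|w(0)^+\|_1+\eps_1+\eps_2$ for every $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $0<h\le1$. Take independent auxiliary variables $U_1,U_2$ associated with $u_1,u_2$, and set
\begin{gather*}
a=R_hw,\qquad Z=R_hz,\qquad \cC=\cC_h(u_1)+\cC_h(u_2),\\
X=\av{(U_1-U_2)^2},\qquad \cE=\av{e(U_1,U_2)}\ge0 .
\end{gather*}

{\em Step 1: Pointwise relations.} We claim that
\begin{equation}\label{alg}
aZ=\cE-\cC,\qquad R_h(w^2)\le2X,\qquad X|Z|\le4N(\cE+\cC).
\end{equation}
The first relation follows by expanding $\cE$. For the second, note that $X=a^2+\operatorname{Var}U_1+\operatorname{Var}U_2$. The quantity $R_h(w^2)$ is the second moment of $U_1-U_2$ under another coupling, so it is at most $a^2+2\operatorname{Var}U_1+2\operatorname{Var}U_2$.

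For the third, let $r'\le s'$. Any $\xi\in[r',s']$ lies between $r$ and $r'$ or between $r$ and $s'$. Hence $\int_{r'}^{s'}|r-\xi|\,d\Phi(\xi)\le e(r,r')+e(r,s')$ for every $r\in J$. Since $|r-s|\le|r-\xi|+|s-\xi|$, it follows that
\[
|r-s|\,|\Phi(r')-\Phi(s')|\le e(r,r')+e(r,s')+e(s,r')+e(s,s')
\]
for all $r,s,r',s'\in J$. Taking for $(r,s)$ and $(r',s')$ independent copies of $(U_1,U_2)$, we get $\av{|U_1-U_2|}\,|Z|\le2(\cE+\cC)$. It remains to use $X\le2N\av{|U_1-U_2|}$.

In case (B) we have $\av{(\Phi(U_1)-\Phi(U_2))^2}\le N\cE$. The argument for the second relation then gives
\begin{equation}\label{algB}
Z^2\le N\cE,\qquad (R_h|z|)^2\le R_h(z^2)\le2N\cE .
\end{equation}

{\em Step 2: The equation for $X$.} We have $X=R_h(u_1^2)+R_h(u_2^2)-2\hat u_1\hat u_2$. Apply \eqref{Su}, with $S(r)=r^2$ on $J$, to the first two terms, and Lemma \ref{chain} to the last. Its It\^o correction is bounded, and we move it into the remainder. By \eqref{comm},
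\[
dX=\alpha_X\,dt+\beta_X\,dW+[M_1],
\]
where $M_1$ does not depend on $h$, and
\begin{align*}
\alpha_X&=\frac2h\Big(\av{B(\hat u_2,U_1)}-B(\hat u_2,u_1)+\av{B(\hat u_1,U_2)}-B(\hat u_1,u_2)\Big),\\
\beta_X&=2\big(R_h(u_1G_1)-\hat u_2R_hG_1\big)+2\big(R_h(u_2G_2)-\hat u_1R_hG_2\big).
\end{align*}
By convexity, $\av{B(\hat u_2,U_1)}+\av{B(\hat u_1,U_2)}\le\av{B(U_2,U_1)+B(U_1,U_2)}=\cE$. Also, $\av{|U_1-\hat u_2|}$ and $\av{|U_2-\hat u_1|}$ are at most $\sqrt X$. Therefore
\begin{equation}\label{aX}
\alpha_X\le2\cE/h,\qquad |\beta_X|\le4N\sqrt X .
\end{equation}

{\em Step 3: The obstacle functional.} Fix $\kappa>0$ with $4N\kappa^2+\kappa/2\le1/2$, and choose
\[
\lambda=h/\kappa,\qquad \delta=\delta_0+\kappa^2X,\qquad
\delta_0=\begin{cases}h^2&\text{in case (A)},\\ \sqrt h&\text{in case (B)}.\end{cases}
\]
We apply Lemma \ref{obst} to $\delta$ and to $a$, which satisfies $da=\Delta_hz\,dt+R_hg\,dW+[\eps_1+\eps_2]$. By \eqref{EL} and \eqref{alg},
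\[
(\Delta_hz,\phi)=(Z,\Delta\phi)\le\frac\kappa h\int_D\big(\delta|Z|-aZ\big)
\le\frac\kappa h\int_D\big(\delta_0|Z|+4N\kappa^2(\cE+\cC)+\cC-\cE\big).
\]
By \eqref{aX} and \eqref{EL}, $\kappa^2\alpha_X\phi(1-\phi)\le\kappa^2\cE\one_D/(2h)$. So the two drift terms in \eqref{itoF}, integrated over $\OO$, add up to at most
\begin{equation}\label{drift}
\frac\kappa h\int_D\Big(2\cC+\delta_0|Z|-\frac\cE2\Big).
\end{equation}
By \eqref{aX} again, $|\kappa^2\beta_X|^2/(2\delta)\le8N^2\kappa^2$.

Put $\chi_h=R_h\one_{\{w\ne0\}}\le1$. As $g$ vanishes where $w$ does, the Cauchy--Schwarz inequality gives $|R_hg|^2\le\chi_hR_h(|g|^2)$. In case (A), \eqref{alg} yields
\[
\frac{|R_hg|^2}{2\delta}\le\frac N{\kappa^2}\chi_h,\qquad \frac\kappa h\delta_0|Z|=\kappa h|Z| .
\]
In case (B), \eqref{algB} and Young's inequality yield
\[
\frac{|R_hg|^2}{2\delta}\le\frac N{\kappa^2}\chi_h+N\chi_h\sqrt{\frac{N\cE}{2h}}\le c_\kappa\chi_h+\frac{\kappa\cE}{4h},
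\qquad \frac\kappa h\delta_0|Z|\le\kappa N+\frac{\kappa\cE}{4h}.
\]
The terms containing $\cE$ are absorbed by \eqref{drift}. Using \eqref{cov} and $\|Z\|_{L^1(Q)}\le\|z\|_{L^1(Q)}$, we find in both cases
\begin{equation}\label{key}
\E F(t)\le\E F(0)+\eps_1+\eps_2+c\kappa+c_\kappa\,\E\int_0^T\!\!\int_D\chi_h .
\end{equation}
Here $c$ is independent of $h$ and $\kappa$, and $c_\kappa$ is independent of $h$.

{\em Step 4: The limit $h\to0$.} Fix $\omega$ and a time. Then $a\to w$, $\delta\to\kappa^2w^2$ and $\chi_h\to\one_{\{w\ne0\}}$ in $L^2(\OO)$. The functions $\lambda\Delta\phi$ are uniformly bounded, by \eqref{EL}, and they tend to $0$ as distributions, because $0\le\phi\le1$ and $\lambda\to0$. Hence $(w,\lambda\Delta\phi)\to0$. On the other hand, by \eqref{EL},
\[
(w,-\lambda\Delta\phi)\ge\int_D\big(wa-|w|\delta\big)=\int_D\big(w^2-\kappa^2|w|^3\big)+o(1)\ge\frac12\int_Dw^2+o(1).
\]
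So the measure of $D\cap\{w\ne0\}$ tends to $0$, and $\int_D\chi_h\to0$. By dominated convergence, the last term of \eqref{key} disappears.

Next, $F(0)\le\|w(0)^+\|_1+\|\delta(0)\|_1\le\|w(0)^+\|_1+c(\delta_0+\kappa^2)$. Inserting a fixed competitor in \eqref{F} and then optimizing over it gives $\liminf_{h\to0}F(t)\ge\|w(t)^+\|_1$. Since $F\ge0$, Fatou's lemma gives
\[
\E\|w(t)^+\|_1\le\E\|w(0)^+\|_1+\eps_1+\eps_2+c\kappa .
\]
We conclude by letting $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
We apply Proposition \ref{comp} to the fields $T_k(u_i)$, with the nonlinearity $\Phi_{T_k}\circ T_k^{-1}$ on $J=T_k(\R)$. Its derivative is $b\circ T_k^{-1}$, so it is Lipschitz in case (B). The coefficient $T_k'\sigma$ is bounded. If $|r|\le|s|$, then by \eqref{Tk}
\begin{align*}
|T_k'(r)\sigma(r)-T_k'(s)\sigma(s)|&\le T_k'(s)|\sigma(r)-\sigma(s)|+c(1+|r|)\int_{|r|}^{|s|}|T_k''|\,d\xi\\
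&\le T_k'(s)|\sigma(r)-\sigma(s)|+c\,|T_k(r)-T_k(s)| .
\end{align*}
Moreover, $T_k'(s)$ is the minimum of $T_k'$ between $r$ and $s$. Hence
\[
T_k'(s)|r-s|\le|T_k(r)-T_k(s)|,\qquad T_k'(s)|\Phi(r)-\Phi(s)|\le|\Phi_{T_k}(r)-\Phi_{T_k}(s)| .
\]
So the assumptions of the proposition hold with some $N=N_k$, and
\[
\E\|(T_k(u_1(t))-T_k(u_2(t)))^+\|_1\le\E\|w(0)^+\|_1+\eps_{1,k}+\eps_{2,k}.
\]
Letting $k\to\infty$ gives \eqref{contr}.
\end{proof}

\section{Well-posedness of equation \eqref{eq} for bounded data}\label{s5}

\begin{thm}\label{bdd}
Assume Hypotheses \ref{H1} and \ref{H2}. For every $u_0\in L^\infty(\OO)$ there is a renormalized solution $u$, for which one may take
\begin{equation}\label{epsk}
\eps_k=\|u_0-T_k(u_0)\|_1+c\,\|\theta_k(u)\|_{L^1(Q)},\qquad c=c(L).
\end{equation}
It is a weak solution, it has paths in $C([0,T];L^2(\OO))$, and $\E\sup_t\|u\|_p^p<\infty$ for all $p<\infty$. Two such solutions satisfy \eqref{kato} and, for $\gamma>0$ and $p\ge1$,
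\begin{equation}\label{maxi}
\mathbb P\Big(\sup_{t\le T}\|w\|_1>\gamma\Big)\le\frac{\|w(0)\|_1}\gamma,\qquad
\E\sup_{t\le T}\|w\|_1^p\le c_{T,p}\big(1+\|w(0)\|_1^p\big).
\end{equation}
\end{thm}

\subsection{The approximation problem}

Let $\Phi_n$, $\Phi_{n,S}$ and $B_{n,S}$ be defined with $b\wedge n$ in place of $b$. Let $\sigma_n$ be the mollification of $\sigma$ in $r$ at scale $1/n$. Then $\sigma_n$ is Lipschitz in $r$, uniformly in $x$, and $\sigma_n\to\sigma$ uniformly. With $A_n=\Delta_{1/n}$, the equation
\begin{equation}\label{app}
du_n=A_n\Phi_n(u_n)\,dt+\sigma_n(u_n)\,dW,\qquad u_n(0)=u_0,
\end{equation}
has Lipschitz coefficients in $L^2(\OO)$, and so it has a unique solution. For a.e.\ $x$ the process $u_n(\cdot,x)$ is a continuous real semimartingale. Let $S\in C^2(\R)$ with $S''$ bounded. By It\^o's formula and \eqref{comm}, with $h=1/n$ and $v=u_n$,
\begin{equation}\label{appS}
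dS(u_n)=\big(A_n\Phi_{n,S}(u_n)-\mu_{n,S}\big)\,dt+dY_n^S,
\end{equation}
where
\[
\mu_{n,S}=n\av{B_{n,S}(u_n,U_n)},\qquad
Y_n^S(t)=\frac12\int_0^t(S''|\sigma_n|^2)(u_n)\,ds+\int_0^t(S'\sigma_n)(u_n)\,dW .
\]
The function $\mu_{n,S}$ is linear in $S$, and it is nonnegative if $S$ is convex. Hence $|S''|\le\eta''$ implies $|\mu_{n,S}|\le\mu_{n,\eta}$. If $S$ is convex and $S'(0)=0$, then $\Phi_{n,S}\ge0$, and therefore $\int_\OO A_n\Phi_{n,S}(u_n)\le0$.

Taking convex approximations of $|r|^p$ with quadratic growth, and using the Burkholder--Davis--Gundy and Gronwall inequalities, we get
\begin{equation}\label{Lp}
\sup_n\E\sup_{t\le T}\|u_n\|_p^p<\infty,\qquad 2\le p<\infty .
\end{equation}
For $S(r)=r^2$ write $\mu_n=\mu_{n,S}$ and $q_n=\Phi_{n,S}$. We test the corresponding equation \eqref{appS} with $1$ and with $\tau+1/n$, noting that $A_n(\tau+1/n)=-1$. This shows that
\[
\Lambda_n:=\sup_{t\le T}\|u_n\|_8^8+\int_0^T\Big(\|\mu_n\|_1+\|q_n(u_n)\|_1+\big(u_n,-A_n\Phi_n(u_n)\big)\Big)dt
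\]
satisfies $\sup_n\E\Lambda_n<\infty$. Since $|\Phi_n|\le\Phi(k)-\Phi(-k)+q_n/(2k)$ for every $k$, the sequence $\Phi_n(u_n)$ is uniformly integrable on $Q$.

Let $\Psi(r)=\int_0^r(b\wedge1)\,d\xi$. It has the same level sets as $\Phi$, and
\[
(\Psi(r)-\Psi(s))^2\le(r-s)(\Phi_n(r)-\Phi_n(s)).
\]
We use this in the identity
\[
(f,-A_ng)=\frac n2\iint r_{1/n}(x,y)(f(x)-f(y))(g(x)-g(y))\,dx\,dy+n\,(1-R_{1/n}1,fg).
\]
With $v_n=R_{1/n}\Psi(u_n)$, we obtain
\begin{equation}\label{H1b}
\int_0^T\Big(\|\nabla v_n\|_2^2+n\|\Psi(u_n)-v_n\|_2^2\Big)dt=\int_0^T\big(\Psi(u_n),-A_n\Psi(u_n)\big)\,dt\le\Lambda_n .
\end{equation}

\subsection{Proof of Theorem \ref{bdd}}

{\em Step 1: A measure-valued limit.} Let $S\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(\OO)$. By \eqref{appS} and $A_n\psi=R_{1/n}\Delta\psi$, the bounded process $(S(u_n),\psi)$ is the sum of a process of variation at most $c(1+\Lambda_n)$ and a stochastic integral with bounded integrand. Its laws are therefore tight in $L^1(0,T)$.

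We apply Skorokhod's theorem jointly to $\Lambda_n$, $W$ and these processes, for a countable dense family of pairs $(S,\psi)$. Along a subsequence, and on a new probability space, we may then assume the following. Each $u_n$ solves \eqref{app} with a Wiener process $W^n$. Almost surely, $W^n\to W$ and $\sup_n\Lambda_n<\infty$. For a.e.\ $(\omega,t)$, the sequence $u_n(t)$ generates a Young measure $\nu_{t,x}$. The last statement means that (see \cite{Val})
\[
f(\cdot,u_n(t))\rightharpoonup\overline f(t):=\int f(\cdot,r)\,\nu_{t,\cdot}(dr)\quad\text{in }L^2(\OO)
\]
for every Carath\'eodory function $f$ of at most quadratic growth.

As usual, $W$ is a Wiener process for the augmented filtration generated by $(\nu,W)$. The integrands $((S'\sigma_n)(u_n),\psi)$ converge in $L^2(0,T;\ell^2)$, so the stochastic integrals converge as well \cite[Lemma 2.1]{DGHT}. Thus, if $S''$ and $\psi$ are bounded, $(Y_n^S,\psi)\to(Y^S,\psi)$ in probability in $L^2(0,T)$, where
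\[
Y^S(t)=\frac12\int_0^t\overline{S''|\sigma|^2}\,ds+\int_0^t\overline{S'\sigma}\,dW .
\]

Let $u$ be the mean of $\nu$. By \eqref{H1b}, Fatou's lemma and Rellich's theorem, for a.e.\ $(\omega,t)$ a subsequence of $\Psi(u_n(t))$ converges strongly. Hence $\nu_{t,x}$ is supported in the level set of $\Phi$ that contains $u(t,x)$, and
\begin{equation}\label{Psi}
\int_0^T\|\nabla\Psi(u)\|_2^2\,dt<\infty\quad\text{a.s.}
\end{equation}

Call $S\in C^2(\R)$ \emph{admissible} if $S''$ is bounded and $|S'|b\le cb$ a.e. The function $\Phi_S$ is constant on the level sets of $\Phi$, and $|\Phi_{n,S}|\le c|\Phi_n|$. By uniform integrability, $\Phi_{n,S}(u_n)\to\Phi_S(u)$ in $L^1(Q)$. Also $|\mu_{n,S}|\le c\mu_n$. So we can pass to the limit in \eqref{appS}. Almost surely there are a finite measure $\mu_S$ on $[0,T)\times\OO$, nonnegative if $S$ is convex, and a set $\cT\subset[0,T)$ of full measure containing $0$, such that
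\begin{equation}\label{lim}
\overline S(t)-\overline S(s)=Y^S(t)-Y^S(s)+\Delta\int_s^t\Phi_S(u)\,dr-\mu_S([s,t)\times\cdot\,)
\end{equation}
as distributions on $\OO$, for all $s<t$ in $\cT$. Here $\nu_{0,x}$ is the Dirac mass at $u_0(x)$. Only countably many $S$ will be used.

\medskip
{\em Step 2: The Young measure is a Dirac mass.} We use the following result \cite[Theorem 1.1]{APR}. If $v\in L^1_{\rm loc}(\OO)$ and $\Delta v$ is a locally finite measure, then the absolutely continuous part of $\Delta v$ vanishes a.e.\ on each level set of $v$. (For $d=1$, add a dummy variable.)

Let $S$ be convex and admissible, and let $\Phi_S$ be constant on an interval $I'$. We apply the result to $v=\int_s^t\Phi_S(u)\,dr$ in \eqref{lim}, and then we use Fubini's theorem. For a.e.\ $(\omega,x)$, the following holds for a.e.\ pair $s<t$, and also for $s=0$ and a.e.\ $t$:
\begin{equation}\label{loc}
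u(\cdot,x)\in I'\text{ a.e.\ on }(s,t)\quad\Longrightarrow\quad \overline S(t,x)-\overline S(s,x)\le Y^S(t,x)-Y^S(s,x).
\end{equation}

Fix a flat $I$, with endpoints $-\infty\le r_-<r_+\le\infty$. It suffices to show that
\[
V=\big(\overline{r^2}-u^2\big)\one_{\{u\in I\}}
\]
vanishes a.e. Put
\[
\Xi(t)=\int_0^t\one_{\{u\in I\}}\big(\overline{|\sigma|^2}-|\overline\sigma|^2\big)\,ds+2\int_0^t\one_{\{u\in I\}}\big(\overline{r\sigma}-u\,\overline\sigma\big)\,dW .
\]
As $\sigma$ is $L$-Lipschitz on $I$, the two integrands are bounded by $L^2V$ and $LV$.

Suppose that $u(\cdot,x)\in I$ a.e.\ on $(s,t)$. By \eqref{loc} with $S(r)=\pm r$, the function $u(\cdot,x)$ agrees with $u(s,x)+\int_s^\cdot\overline\sigma\,dW$ at $t$ and a.e.\ on $(s,t)$. In particular, $u(s,x)$ and $u(t,x)$ belong to $I$. We subtract It\^o's formula for the square of this process from \eqref{loc}, written for a convex admissible $S$ equal to $r^2$ on $I$. Recall that two stochastic integrals agree a.s.\ on the event where their integrands agree. We obtain, with exceptional sets as in \eqref{loc},
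\begin{equation}\label{V}
u(\cdot,x)\in I\text{ a.e.\ on }(s,t)\quad\Longrightarrow\quad V(t,x)\le V(s,x)+\Xi(t,x)-\Xi(s,x).
\end{equation}

We claim that
\begin{equation}\label{VXi}
V(t,x)\le2\sup_{s\le t}|\Xi(s,x)|\quad\text{a.e.\ on }Q .
\end{equation}
Fix $(\omega,t,x)$ outside the exceptional sets, with $u(t,x)\in I$, and omit $x$ from the notation. Let
\[
t_0=\inf\{s\in[0,t]:u\in I\text{ a.e.\ on }(s,t)\}.
\]
If $t_0=0$, then \eqref{VXi} follows from \eqref{V} and $V(0)=0$. So let $t_0>0$.

We first show that, on some interval $(t_0-\gamma,t_0)$, either $u\le r_+$ a.e.\ or $u\ge r_-$ a.e. This is clear if $I$ is unbounded. Otherwise, take a smooth $\Theta$ equal to $0$ on $(-\infty,r_-]$ and to $1$ on $[r_+,\infty)$. Then $\Phi_\Theta=0$, so $\partial_t(\overline\Theta-Y^\Theta)$ is a finite measure on $(0,T)\times\OO$, by \eqref{lim}. For a.e.\ $x$, the function $\overline\Theta-Y^\Theta$ thus has bounded essential variation in time, and $\overline\Theta$ has an essential left limit at every time. Since $\overline\Theta=0$ where $u<r_-$ and $\overline\Theta=1$ where $u>r_+$, the assertion follows.

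By the minimality of $t_0$ and by symmetry, we may therefore assume that $u\le r_+$ a.e.\ on $(t_0-\gamma,t)$, and that $\{u<r_-\}$ has positive measure in every left neighbourhood of $t_0$. Choose a convex admissible $S$ that vanishes on $(-\infty,r_-]$ and satisfies $S''(r)=(r-r_-)\wedge1$ on $I$. Then $\Phi_S$ is constant on $I'=\{r\le r_+\}$. In \eqref{loc} we let $s\uparrow t_0$ along times at which $u<r_-$, so that $\overline S(s)=0$. This gives
\[
\overline S(t')\le Y^S(t')-Y^S(t_0)\qquad\text{for $t'=t$ and for a.e.\ }t'\in(t_0,t).
\]
For every $\eta>0$ we have $(r-r_-)^2\le\eta+c_\eta S(r)$ on $I$, and so $V\le\eta+c_\eta\overline S$. If $t_0=t$, we conclude that $V(t)=0$. If $t_0<t$, we conclude that $V(t')\to0$ essentially as $t'\downarrow t_0$, and \eqref{V} gives $V(t)\le\Xi(t)-\Xi(t_0)$. This proves \eqref{VXi}.

For a.e.\ $x$, Doob's inequality and \eqref{VXi} now give
\[
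\E\sup_{s\le t}\Xi(s,x)^2\le c\,\E\int_0^tV(s,x)^2\,ds\le c\int_0^t\E\sup_{r\le s}\Xi(r,x)^2\,ds .
\]
The middle term is finite for a.e.\ $x$, by \eqref{Lp}. By Gronwall's lemma, $V=0$. Hence $\nu$ is the Dirac mass at $u$, and $u_n\to u$ in $L^p(Q)$ for all $p<\infty$.

\medskip
{\em Step 3: Continuity in time.} By \eqref{lim} with $S(r)=r$, the process $u$ has a version that is weakly continuous in $L^2(\OO)$, bounded in $L^8(\OO)$, and equal to $u_0$ at time $0$. We use this version and fix $\omega$. Put
\[
H(t)=\|u(t)\|_2^2-\int_0^t\|\sigma(u)\|_2^2\,ds-2\int_0^t(u,\sigma(u))\,dW .
\]
The analogous process for $u_n$ is nonincreasing. After removing a null set from $\cT$, the function $H$ is therefore nonincreasing on $\cT$.

Fix $t\in(0,T]$. By \eqref{Psi}, there are $s_i\uparrow t$ in $\cT$ such that $\ell_i\|\nabla\Psi(u(s_i))\|_2\to0$, where $\ell_i=\sqrt{t-s_i}$. We may assume that $u(s_i)$ generates a Young measure $\pi_x$. We show that it is a Dirac mass.

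If $S'\in C_c^\infty(\R)$, then \eqref{lim} between $s_i$ and $s_l$, with $l\to\infty$, gives
\begin{equation}\label{left}
\big|\big(S(u(s_i))-\pi(S),\varphi\big)\big|\le\|\Phi_S\|_\infty\,\ell_i^2\,\|\Delta\varphi\|_1+o(1)\|\varphi\|_\infty,\qquad\varphi\in C_c^\infty(\OO).
\end{equation}
Here $o(1)=|\mu_S|([s_i,t)\times\OO)+\|Y^S(t)-Y^S(s_i)\|_1$. Let $\psi\in C_c^\infty(\OO)$ and $f_i=\psi\arctan\Psi(u(s_i))$, and let $\varphi_i$ be the mollification of $f_i$ at scale $\ell_i$. Then
\[
\ell_i^2\|\Delta\varphi_i\|_1+\|\varphi_i-f_i\|_1\le c\,\ell_i\|\nabla f_i\|_2\to0 .
\]
By \eqref{left}, $(S(u(s_i))-\pi(S),f_i)\to0$. This means that $S$ and $\arctan\Psi$ are uncorrelated under $\pi_x$ for a.e.\ $x$. Choosing $S'\ge0$ positive on larger and larger intervals, we see that $\pi_x$ is supported in a level set of $\Psi$.

Next, let $S'$ be positive on a bounded rational interval inside a flat, and zero elsewhere. Then $\Phi_S=0$, and \eqref{left} shows that $S(u(s_i))$ converges in $L^1(\OO)$. So each of these functions $S$ is constant on the support of $\pi_x$. It follows that $\pi_x$ is a Dirac mass, and $u(s_i)\to u(t)$ in $L^2(\OO)$.

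Thus $H(t)=H(t-)$, where one-sided limits are taken along $\cT$. For $t<T$, monotonicity and weak lower semicontinuity give $H(t-)\ge H(t+)\ge H(t)$. Likewise $H(0)\ge H(0+)\ge H(0)$. So the monotone function $H|_\cT$ has no jumps, and $H$ is its continuous extension. Hence $\|u\|_2$ is continuous, and $u\in C([0,T];L^2(\OO))$.

\medskip
{\em Step 4: The limit is a renormalized solution.} The function $\eta_k(r)=|r-T_k(r)|$ is convex, with $\eta_k'(0)=0$ and $\eta_k''=|T_k''|$. Integrating \eqref{appS} with $S=\eta_k$, we get
\[
\|\mu_{n,T_k}\|_{L^1(Q)}\le\|\mu_{n,\eta_k}\|_{L^1(Q)}\le\|\eta_k(u_0)\|_1+c\,\|\theta_k(u_n)\|_{L^1(Q)} .
\]
In \eqref{appS} with $S=T_k$, we move $\mu_{n,T_k}$ and the It\^o correction into the remainder, apply $R_h$, and let $n\to\infty$. This bounds the variation of the limiting remainder by \eqref{epsk} along partitions taken from a set of full measure. By Step 3, the bound holds for all partitions. So $u$ satisfies \eqref{ren}. Testing \eqref{app} with $\psi\in\cD$ shows that $u$ is also a weak solution.

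Steps 1--4 can be carried out for two subsequences simultaneously. The two limits are renormalized solutions on the same basis, with the same $W$ and $u_0$. They coincide by \eqref{contr}. By the Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK}, $u_n$ converges in probability in $L^1((0,T)\times\OO)$ on the original space. The limit $u$ is adapted, and $(u,W)$ has the law of the pair constructed above. So $u$ has all the properties established so far.

\medskip
{\em Step 5: Estimates for two solutions.} Let $w_n$ and $z_n$ be the differences associated with two solutions of \eqref{app}. Since $\sigma_n$ is Lipschitz, $w_n(\cdot,x)$ has no local time at $0$ \cite[Chapter IX, \S3]{RY}. Also $\operatorname{sgn}(w_n)A_nz_n\le A_n|z_n|$. For $\psi$ as in \eqref{kato} we have $\psi\ge0$ and $-A_n\psi\ge R_{1/n}(-\Delta\psi)\ge0$. Tanaka's formula gives
\[
d(|w_n|,\psi)+\big(|z_n|,R_{1/n}(-\Delta\psi)\big)\,dt\le\big(\psi\operatorname{sgn}(w_n),\sigma_n(u_{1,n})-\sigma_n(u_{2,n})\big)\,dW .
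\]
Taking expectations and limits proves \eqref{kato} for a.e.\ $s$ and $t$, and then for all of them by continuity.

For $\psi=1$ we see that $\|w_n\|_1$ is a nonnegative supermartingale. The integrand on the right is then at most $c(1+\|w_n\|_1)$. The maximal inequality for supermartingales and the Burkholder--Davis--Gundy and Gronwall inequalities give \eqref{maxi} for $w_n$. These bounds and \eqref{Lp} pass to the limit by lower semicontinuity. \qed

\section{Well-posedness of equation \eqref{eq} in $L^1(\OO)$}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}, parts 2 and 3]
Uniqueness follows from part 1. For existence, let $u^l$ be the solutions of Theorem \ref{bdd} with bounded data $u_0^l\to u_0$ in $L^1(\OO)$. By \eqref{maxi}, the sequence $u^l$ is Cauchy in $L^p(\Omega;C([0,T];L^1(\OO)))$ for every $p<\infty$. Call its limit $u$. Using \eqref{maxi} to compare $u^l$ with the solution starting from $0$, we obtain \eqref{mom}. By \eqref{kato} with $\psi=\tau$,
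\[
\|\Phi(u^l)-\Phi(u^{l'})\|_{L^1(Q)}\le\|\tau\|_\infty\|u_0^l-u_0^{l'}\|_1 .
\]
Hence $\Phi(u^l)\to\Phi(u)$ and $\Phi_{T_k}(u^l)\to\Phi_{T_k}(u)$ in $L^1(Q)$. The weak formulation and \eqref{kato} pass to the limit. So do \eqref{ren} and \eqref{epsk}, because $T_k'\sigma$ and $\theta_k$ are bounded and continuous in $r$. Finally, $\eps_k\to0$ by dominated convergence. This proves part 2.

A weak solution as in part 3 satisfies $du=\Delta\Phi(u)\,dt+\sigma(u)\,dW+[0]$, as one sees by taking $\psi=R_h\varphi$ with $\varphi$ bounded. Case (ii) of Lemma \ref{energy}, with $S=T_k$, gives \eqref{ren} with $\eps_k=M/k$. So it is a renormalized solution, and part 1 applies.
\end{proof}

\section{Invariant measure}\label{s7}

We first check the Markov property. Let $u$ be a solution, and let $\xi_i\to u(s)$ in $\LL$, where each $\xi_i$ is $\mathcal F_s$-measurable and takes finitely many values in $L^1(\OO)$. Solve \eqref{eq} from time $s$ with each of these values, and paste the solutions together. The result is a renormalized solution with datum $\xi_i$, and by \eqref{contr} it converges to $u$ at every time $t\ge s$.

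The solutions with deterministic data depend only on the increments of $W$ after time $s$. It follows that $P_t$ is a Markov semigroup, and that \eqref{kato} also holds for solutions started at different times. The semigroup is Feller by \eqref{contr}. The next three subsections prove Theorem \ref{erg}.

\subsection{Existence of an invariant measure}

Let $\Phi$ be strictly increasing, with $|r|\le c(1+|\Phi(r)|)$. Take a two-sided Wiener process, and let $u^y_{-n}$ be the solution that starts from $y$ at time $-n$. Write $Q_1=\Omega\times(0,1)\times\OO$. By stationarity of the increments and \eqref{kato} with $\psi=\tau$,
\begin{align*}
\sum_{n\ge0}\|\Phi(u^0_{-n-1})-\Phi(u^0_{-n})\|_{L^1(Q_1)}&=\E\int_0^\infty\|\Phi(u^0_{-1})-\Phi(u^0_0)\|_1\,dt\le\|\tau\|_\infty\E\|u^0_{-1}(0)\|_1,\\
\sum_{n\ge0}\|\Phi(u^y_{-n})-\Phi(u^0_{-n})\|_{L^1(Q_1)}&\le\|\tau\|_\infty\|y\|_1 .
\end{align*}
So $\Phi(u^y_{-n})$ converges in $L^1(Q_1)$ to a limit that does not depend on $y$. The same is true of $u^y_{-n}$, since $\Phi^{-1}$ is continuous and has linear growth. By \eqref{kato} with $\psi=1$, the variables $u^y_{-n}(1)$ converge in $\LL$ to a limit that does not depend on $y$. Let $\nu$ be its law. It has a finite first moment.

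For bounded continuous $\varphi$ we have $P_n\varphi\to\nu(\varphi)$ pointwise. Therefore
\[
\nu(P_t\varphi)=\lim_nP_nP_t\varphi(0)=\lim_nP_tP_n\varphi(0)=\nu(\varphi),
\]
and $\nu$ is invariant. Moreover, $\E\|u^y(t)-u^{y'}(t)\|_1$ is nonincreasing in $t$ and tends to $0$ along the integers. By dominated convergence,
\begin{equation}\label{W1}
\mathcal W_1(P_t^*\delta_y,\nu)\le\int\E\|u^y(t)-u^{y'}(t)\|_1\,\nu(dy')\to0 .
\end{equation}

\subsection{Uniqueness of the invariant measure}

Now assume only that $\Phi$ is strictly increasing. The map $\iota(y)=\arctan\Phi(y)$ is a continuous injection of $L^1(\OO)$ into itself. If $\varphi$ is bounded and $1$-Lipschitz, then \eqref{kato} gives
\[
\int_0^\infty\big|P_t(\varphi\circ\iota)(y)-P_t(\varphi\circ\iota)(y')\big|\,dt\le\|\tau\|_\infty\|y-y'\|_1 .
\]
So the time averages of the integrand tend to $0$, and they are bounded. Let $\nu$ and $\nu'$ be invariant. Integrating against $\nu(dy)\nu'(dy')$, we obtain $\nu(\varphi\circ\iota)=\nu'(\varphi\circ\iota)$. Thus $\nu$ and $\nu'$ have the same image under $\iota$. By the Lusin--Souslin theorem $\iota$ maps Borel sets to Borel sets, and so $\nu=\nu'$.

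\subsection{Rates of convergence}

By \eqref{W1}, it suffices to bound $g(t)=\E\|w(t)\|_1$ for $w=u^y-u^{y'}$.

Let $b\ge b_0$, so that $|z|\ge b_0|w|$. For $s<t$ put $\psi_s=e^{b_0(t-s)\Delta}1$. Then $\psi_s\in\cD$ and $\Delta\psi_s\le0$. The map $s\mapsto\psi_s$ is smooth with values in $L^\infty(\OO)$, and $\partial_s\psi_s=-b_0\Delta\psi_s$. We apply \eqref{kato} on the intervals of a partition, with $\psi$ frozen on each, and refine the partition. For $s<t$ this gives
\[
\E(|w(s)|,\psi_s)-(|w(0)|,\psi_0)\le\E\int_0^s\big(|z|-b_0|w|,\Delta\psi_r\big)\,dr\le0 .
\]
Letting $s\uparrow t$, we get $g(t)\le\|e^{b_0t\Delta}1\|_\infty\|y-y'\|_1\le c\,e^{-\alpha_1b_0t}\|y-y'\|_1$.

Finally, let $b(r)\ge b_0|r|^{m-1}$, so that $|z|\ge c|w|^m$. Put $f(t)=\E(|w(t)|,\tau)\le\|\tau\|_\infty g(t)$. By \eqref{kato} and Jensen's inequality,
\[
f(t)+c\int_s^tg(r)^m\,dr\le f(s),\qquad s\le t .
\]
As in \cite{DGT}, comparison with the equation $f'=-cf^m$ gives $f(t)\le c\,t^{-1/(m-1)}$, uniformly in $y$ and $y'$. Since $g$ is nonincreasing, $t\,g(t)^m\le cf(t/2)$. Hence $g(t)\le c\,t^{-1/(m-1)}$. \qed

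\appendix

\section{Proofs of Lemmas \ref{chain} and \ref{obst}}

Suppose that $df=\alpha\,dt+\beta\,dW+[\eps]$, with remainder $K$. For a partition $\pi=(t_i)$ of a subinterval of $[0,T]$, put
\[
f^\pi(r)=f(t_i)+\int_{t_i}^r\alpha\,ds+\int_{t_i}^r\beta\,dW=f(r)-\big(K(r)-K(t_i)\big),\qquad t_i<r\le t_{i+1}.
\]
On this subinterval, $\|f^\pi-f\|_{L^1}\le\eps\operatorname{mesh}(\pi)$. So both $f^\pi$ and the step function $r\mapsto f(t_i)$ converge to $f$ in $L^1$ as the mesh tends to $0$.

\begin{proof}[Proof of Lemma \ref{chain}]
Fix $s<t$ and a partition $\pi$ of $[s,t]$. For a.e.\ $x$, apply the classical It\^o formula to $\Gamma(f^\pi)$ on each interval of $\pi$. Replacing $\Gamma(f^\pi)$ by $\Gamma(f)$ at the right endpoints produces a total error in $\LL$ of at most $\sum_i\|\partial_i\Gamma\|_\infty v_i(s,t)$. Here $v_i(s,t)$ is the variation in $\LL$, on $[s,t]$, of the remainder of $f^i$. As the mesh tends to $0$, the integrals converge by dominated convergence. So the same quantity bounds the increment on $[s,t]$ of the remainder of $\Gamma(f)$. The lemma follows, since the variation is additive over intervals.
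\end{proof}

\begin{proof}[Proof of Lemma \ref{obst}]
The maximizer exists and is unique, by strict concavity and coercivity. With $f=a+\delta(1-2\phi)$, it satisfies
\begin{equation}\label{VI}
\lambda(\nabla\phi,\nabla(\phi'-\phi))\ge(f,\phi'-\phi)\quad\text{for every competitor }\phi'.
\end{equation}
The regularity argument is classical \cite{BS}. Let $\Pi$ be the projection onto $[0,1]$. The solutions of $-\lambda\Delta\phi_n+n(\phi_n-\Pi\phi_n)=f$ in $H^1_0(\OO)$ converge to $\phi$, and testing with $-\Delta\phi_n$ gives $\|\lambda\Delta\phi_n\|_2\le\|f\|_2$. Hence $\Delta\phi\in L^2(\OO)$.

Put $y=a+\lambda\Delta\phi$. Then \eqref{VI} says that, for a.e.\ $x$, the value $\phi(x)$ attains the maximum in
\[
\mathsf H(y,\delta):=\max_{0\le s\le1}\big(ys+\delta s(1-s)\big)=
\begin{cases}(y+\delta)^2/(4\delta),&|y|\le\delta,\\ y^+,&|y|\ge\delta.\end{cases}
\]
On $D$ this means $y+\delta(1-2\phi)=0$. Outside $D$ it means $\phi\in\{0,1\}$, and there $\Delta\phi=0$ a.e., since $\phi\in H^2_{\rm loc}(\OO)$. This proves \eqref{EL}, and with it $\phi\in\cD$.

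Next we check that $y$ depends continuously on $(a,\delta)$ in the $L^2$ topologies. Let $(a_n,\delta_n)\to(a,\delta)$, and let $\phi_n$ now denote the maximizers. By \eqref{VI},
\[
\lambda\|\nabla(\phi_n-\phi)\|_2^2\le\big(|a_n-a|+|\delta_n-\delta|,|\phi_n-\phi|\big).
\]
So $\phi_n\to\phi$ and $f_n\to f$ in $L^2(\OO)$, and $\Delta\phi_n\rightharpoonup\Delta\phi$. By \eqref{EL}, $\|\lambda\Delta\phi_n\|_2^2=-(f_n,\lambda\Delta\phi_n)\to\|\lambda\Delta\phi\|_2^2$. Hence $\Delta\phi_n\to\Delta\phi$ strongly.

For any $\phi_*\in\cD$ and any competitor $\phi'$ we have $-\frac12\|\nabla\phi'\|_2^2\le\frac12\|\nabla\phi_*\|_2^2+(\Delta\phi_*,\phi')$. Therefore
\begin{equation}\label{dual}
F(a,\delta)\le\int_\OO\mathsf H(a+\lambda\Delta\phi_*,\delta)\,dx+\frac\lambda2\|\nabla\phi_*\|_2^2,\qquad\text{with equality if }\phi_*=\phi .
\end{equation}

At $(y,\delta)$ we have $\nabla\mathsf H=(\phi,\phi(1-\phi))$. The Hessian of $\mathsf H$ has norm at most $\one_{\{|y|\le\delta\}}/\delta$ a.e. We modify $\mathsf H$ for $\delta<\delta_0/2$, by composing it with a smooth truncation of $\delta$ from below. The result is of class $C^{1,1}$ on $\R^2$, and its first derivatives lie in $[0,1]$. Let $\mathsf K$ be the upper semicontinuous envelope of the norm of its Hessian. Then $\mathsf K$ is bounded, and $\mathsf K\le\one_{\{|y|\le\delta\}}/\delta$ for $\delta\ge\delta_0$.

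Let $\pi$ be a partition of $[0,t]$, and put $\zeta^\pi=(a^\pi+\lambda\Delta\phi(t_i),\delta^\pi)$ on $(t_i,t_{i+1}]$. We use \eqref{dual} with $\phi_*=\phi(t_i)$ at both ends of this interval, and we replace $(a,\delta)$ by $(a^\pi,\delta^\pi)$ at the right end. The replacements cost at most $\eps+\eps'$ in total. Then we apply It\^o's formula, for a.e.\ $x$, to a mollification of $\mathsf H$, and we remove the mollification. This gives
\[
\E F(t)-\E F(0)\le\eps+\eps'+\E\int_0^t\!\!\int_\OO\Big(\nabla\mathsf H(\zeta^\pi)\cdot(\alpha,\alpha')+\tfrac12\mathsf K(\zeta^\pi)\big(|\beta|^2+|\beta'|^2\big)\Big).
\]
By the continuity proved above, $\zeta^\pi\to(y,\delta)$ in measure as the mesh tends to $0$. Dominated convergence and the upper semicontinuity of $\mathsf K$ yield \eqref{itoF}.
\end{proof}

\end{document}
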